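\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pso}{\mathbb{P}^3}
\newcommand{\coo}{{\mathcal O}}
\newcommand{\ccc}{{\mathcal C}}
\newcommand{\caq}{{\mathcal Q}}
\newcommand{\cae}{{\mathcal E}}
\newcommand{\caf}{{\mathcal F}}
\newcommand{\cag}{{\mathcal G}}
\newcommand{\cam}{{\mathcal M}}
\newcommand{\ideal}[1]{{\mathcal I}_{#1}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title[Limits in the double plane]{Limits in the double plane of curves on smooth quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
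Hartshorne and Schlesinger described curves in a double plane by triples
$\{Z,Y,P\}$, and asked which families of curves on smooth quadrics
specialize to them. We answer this question for curves of type $(a,b)$
with $b-a\geq 5$, when $Z$ and $W=P-Y$ are reduced. The triple occurs if
and only if $W$ is the projection of a curve of type $(a-y,b-y)$, where
$y=\deg Y$, and $Z$ is the double point scheme of the projection. We give
equations for all the families in question, and a necessary condition
valid for every $(a,b)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic different from
two. By a curve we mean a locally Cohen-Macaulay closed subscheme of
$\pso_k$ of pure dimension one. When a curve moves on a smooth quadric,
the quadric may degenerate to a cone, a pair of planes, or a double plane
$2H$. The first two cases were treated by Hartshorne \cite{zeuthen}.
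Hartshorne and Schlesinger \cite{HS} classified the curves in $2H$ by
means of triples $Z\subseteq Y\subseteq P$ of subschemes of $H$, where $Z$
is finite and $Y$, $P$ are curves. They left open the question of which
families lead from a smooth quadric to $2H$.

Lella and Schlesinger \cite{LS} showed that such families exist even for
$d$ skew lines on a quadric, for every $d$. With Hartshorne they went on to
prove that every smooth irreducible curve specializes to an extremal curve
\cite{HLS}. The limits constructed in these papers are supported on a
line. Here we look at the opposite situation, in which $Z$ and the curve
$W=P-Y$ are reduced, and we ask for all the limits.

The answer is that $W$ must itself come from a quadric. Let $y=\deg Y$ and
suppose $b-a\geq5$. Then the triple belongs to a limit of curves of type
$(a,b)$ if and only if $W$ is the projection of a curve of type
$(a-y,b-y)$ on a smooth quadric, and $Z$ is the double point scheme of
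this projection (Theorem~\ref{main}). Such limits exist precisely when
$(b-1)/2\leq y\leq a$ (Corollary~\ref{range}), and all the families
leading to them have one explicit form (Theorem~\ref{normal}). For
arbitrary $a$, $b$ and $Z$, we show that if $W$ is reduced, then all but
at most two points of $Z$ are singular points of $W$
(Corollary~\ref{singular}).

As in \cite{HS}, we project from a point and work with rank two bundles on
$H$ (sections~\ref{two} and \ref{three}). The bundles coming from a smooth
quadric are those of Schwarzenberger \cite{schw}. The families of
section~\ref{four} come from a specialization of these to unstable
bundles, of the kind introduced by Str\o mme \cite{stromme}. Our main
contribution is the converse. Given any family, we stretch it in the
direction normal to $H$ until the limit quadric is reduced, and compare
the two resulting sheaves on $H$ (section~\ref{five}).

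This is a partial answer to the question of \cite{HS}. We do not classify
the limits for which $W$ or $Z$ is nonreduced, and for $b-a\leq4$ there is
a gap between our necessary and our sufficient conditions. Nor do we
settle the problem which motivated that question, the connectedness of the
Hilbert scheme $H_{d,g}$.

\section{The bundle associated to a curve in $2H$} \label{two}

We use coordinates $x,u_0,u_1,u_2$, with $H$ the plane $x=0$, and we write
$\pi$ for the projection from $(1:0:0:0)$ onto $H$. Let $A=k[[t]]$, with
fraction field $K$. A bar denotes reduction modulo $t$.

Let $S$ be the quadric $x^2=q$, where $q$ is a quadratic form in the $u_i$
over $k$ or $A$, possibly zero. By means of $\pi_*$, a coherent sheaf
$\mathcal I$ on $S$ is the same thing as a coherent sheaf $E$ on $H$ with
a map $\varphi:E\to E(1)$ such that $\varphi^2=q$. Homomorphisms
$\mathcal I\to\coo_S$ correspond bijectively to maps
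$\ell:E\to\coo_H(-1)$, the homomorphism attached to $\ell$ being
\begin{equation}\label{dual}
\eta\longmapsto \ell(\varphi\eta)+x\,\ell(\eta).
\end{equation}

Now let $C$ be a curve in $2H$. Its triple $\{Z,Y,P\}$ is defined as
follows: $\ideal{C\cap H,H}=\ideal{Z}(-P)$, and $Y$ is residual to
$C\cap H$ in $C$. By \cite{HS}, 2.1 and 3.1, the triples which occur are
exactly those with $Z\subseteq Y\subseteq P$ and $Z$ a finite locally
complete intersection scheme. We put $W=P-Y$, and we let $z,y,p,\delta$ be
the degrees of $Z,Y,P,W$. Choose equations $f_Y$ and $w$ of $Y$ and $W$.
The sheaf $E=\pi_*\ideal{C,2H}$ is locally free of rank two
(\cite{HS}, 6.1), and we have
\begin{equation}\label{ext}
0\to\coo_H(-y-1)\xrightarrow{\ \sigma\ }E\xrightarrow{\ \pr\ }
\ideal{Z}(-p)\to0,
\qquad \varphi(\eta)=w\pr(\eta)\,\sigma .
\end{equation}
Here $\sigma=xf_Y$, while $\pr$ is restriction to $H$ followed by division
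by $wf_Y$.

Conversely, take any extension (\ref{ext}) with $E$ locally free, define
$\varphi$ by the same formula, and let $\ell:E\to\coo_H(-1)$ satisfy
$\ell(\sigma)=f_Y$. The map (\ref{dual}) sends $\sigma$ to $xf_Y$, and it
induces multiplication by $wf_Y$ on $\ideal{Z}(-p)$. Hence it is
injective. Its cokernel has depth at least one at closed points, because
$E$ and $\coo_{2H}$ have depth two. We have shown:

\begin{lemma}\label{curve}
The image of this map is the ideal of a curve in $2H$ with triple
$\{Z,Y,Y+W\}$. Every curve with this triple arises in this way.
\end{lemma}

\begin{defn}
Let $0\leq a\leq b$. A curve $C\subset 2H$ is a {\em limit of type
$(a,b)$} if there are closed subschemes $\ccc\subset\caq\subset\pso_A$,
flat over $A$, with closed fibres $C\subset2H$, whose geometric generic
fibre is a divisor of type $(a,b)$ on a smooth quadric.
\end{defn}

\begin{remark}
If $y\geq2$ and $p\geq3$, then by (\ref{ext}) the only quadric containing
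$C$ is $2H$. The definition then says just that $C$ lies in the closure,
in the Hilbert scheme, of the family of curves of type $(a,b)$.
\end{remark}

\section{Projection of a curve on a smooth quadric} \label{three}

Let $Q$ be a smooth quadric $X^2=q(u)$ over $k$, where we now call the
first coordinate $X$. Any smooth quadric missing the centre of projection
takes this form after a change of coordinates commuting with $\pi$. Let
$\Gamma\subset Q$ be a curve of type $(\alpha,\beta)$, with
$0\leq\alpha\leq\beta$, and put $\delta=\alpha+\beta$. The bundle
$F=\pi_*\coo_Q(\Gamma)$ has rank two and determinant $\coo_H(\delta-1)$.
We write $\psi:F\to F(1)$ for multiplication by $X$, and $s\in H^0(F)$ for
the equation of $\Gamma$.

Locally $s=g+Xh$, with $g,h$ functions on $H$. Thus
$$w=s\wedge\psi s=g^2-qh^2$$
is an equation of the plane curve $\pi_*\Gamma$, which we call the
{\em projection} of $\Gamma$. The zero scheme $g=h=0$ of $s$ is the locus
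over which the whole fibre of $Q\to H$ lies in $\Gamma$. We call it the
{\em double point scheme} $Z(\Gamma)$. Note that
$w\in\ideal{Z(\Gamma)}^2$, so $Z(\Gamma)$ is finite when $\pi_*\Gamma$ is
reduced.

If $Z=Z(\Gamma)$ is finite, there is an exact sequence
\begin{equation}\label{koszul}
0\to\coo_H\xrightarrow{\ s\ }F\xrightarrow{\ s\wedge\ }
\ideal{Z}(\delta-1)\to0 .
\end{equation}
Since $H^i(F(n))=H^i(\coo_Q(\alpha+n,\beta+n))$, its cohomology sequence
gives:

\begin{lemma}\label{post}
Suppose $Z=Z(\Gamma)$ is finite. Then $H^1(\ideal{Z}(n))=0$ for
$n\geq\delta-2$, and $H^0(\ideal{Z}(n))\neq0$ if and only if
$n\geq\beta-1$.
\end{lemma}

\section{Existence of families with a given triple} \label{four}

We keep $Q$, $\Gamma$ and $F$, and assume that $Z=Z(\Gamma)$ is finite.
Nothing need be reduced in this section. Let $F_A$ be the pullback of $F$
to $H_A$. Choose an integer $r\geq1$, a section $s$ of $F_A$ such that
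$\bar s$ is the equation of $\Gamma$, and a form $\tau$ of degree
$\delta-1$ over $A$ such that $\bar\tau$ has no zero on $Z$. Put
$\theta(\eta)=(s\wedge\eta)s$, and consider the subsheaf
$$
\cag=t^{2r}F_A+t^r\coo\cdot s+(\theta+t^r\tau)\,F_A(1-\delta)\ \subset F_A .
$$

Where $\tau\neq0$, the last summand contains the other two, because
$\theta^2=0$ and $\theta(s)=0$. Hence on this open set $\theta+t^r\tau$ is
an isomorphism of $F_A(1-\delta)$ onto $\cag$. Where $s\neq0$, choose
locally $\nu$ with $s\wedge\nu=1$. Then $\cag$ is free with basis
\begin{equation}\label{basis}
s+t^r\tau\nu,\qquad t^{2r}\nu .
\end{equation}
These two open sets cover $H_A$, so $\cag$ is locally free, with
$\det\cag=t^{2r}\det F_A$.

The image of $\bar\cag\to F$ is $\ideal{Z}\cdot\bar s$. We get an exact
sequence
\begin{equation}\label{gext}
0\to\coo_H(\delta-1)\xrightarrow{\ \sigma\ }\bar\cag
\xrightarrow{\ \pr\ }\ideal{Z}\to0 ,
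\end{equation}
in which, away from $Z$, the section $\sigma$ is the class of $t^{2r}\nu$.
The map $\varphi=t^{2r}\psi$ carries $\cag$ into $\cag(1)$, and so makes
$\cag$ a sheaf on the quadric
$$\caq:\quad x^2=t^{4r}q .$$
Using (\ref{basis}) one finds $\bar\varphi(\eta)=w\pr(\eta)\sigma$, where
$w=\bar s\wedge\psi\bar s$. Thus $\bar\cag$ is a twist of a sheaf of the
form (\ref{ext}).

\begin{prop}\label{family}
Let $f$ be a form of degree $y$ over $A$ with $\bar f\neq0$, and let
$s_1\in H^0(F_A(y))$ satisfy
$$s\wedge s_1\equiv\tau f\pmod{t^r}.$$
Let $\ccc\subset\caq$ be the closure of the image of the curve
$$fs+t^rs_1=0$$
of $Q_K$ under the map $x=-t^{2r}X$. Then the closed fibre of $\ccc$ is a
curve in $2H$ with triple $\{Z,Y,Y+\pi_*\Gamma\}$, where $Y$ has equation
$\bar f$. It is a limit of type $(\alpha+y,\beta+y)$.
\end{prop}

\begin{proof}
Put $\rho=fs+t^rs_1$ and $p=y+\delta$. Where $s\neq0$ we may write
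$s_1=hs+(\tau f+t^rg)\nu$, and then
$$\rho=(f+t^rh)(s+t^r\tau\nu)+(g-h\tau)\,t^{2r}\nu .$$
As $s$ vanishes only in codimension two, $\rho$ is a section of $\cag(y)$.
Define $\ell:\cag(-p)\to\coo(-1)$ by $\ell(\eta)=t^{-2r}\rho\wedge\eta$.
Then $\bar\ell(\sigma)=\bar f$. By Lemma~\ref{curve}, the map
$\cag(-p)\to\coo_\caq$ given by (\ref{dual}) is injective on the closed
fibre, where it defines a curve with the stated triple. In particular its
cokernel is flat over $A$.

On the generic fibre put $x=t^{2r}X$. The map becomes
$$\eta\longmapsto\rho\wedge\psi\eta+X\,\rho\wedge\eta=\iota^*(\rho)\,\eta,$$
where $\iota$ is the involution $X\mapsto-X$ of $Q$. So the cokernel is
$\coo_\ccc$.
\end{proof}

\begin{corollary}\label{exist}
Let $Y\subset H$ be any curve of degree $y$ containing $Z=Z(\Gamma)$. Then
some curve with triple $\{Z,Y,Y+\pi_*\Gamma\}$ is a limit of type
$(\alpha+y,\beta+y)$. If $H^1(\ideal{Z}(y))=0$, for instance if
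$y\geq\delta-2$, then every curve with this triple is such a limit.
\end{corollary}

\begin{proof}
Take $r=1$, with $s$ and $\tau$ independent of $t$, and $f=f_Y$. By
(\ref{koszul}) there is an $s_1$ with $s\wedge s_1=\tau f$, and the first
assertion follows.

For the second, let $C$ have the given triple, and let $E$ be its bundle.
The group $\operatorname{Ext}^1(\ideal{Z},\coo_H(\delta-1))$ is the space
of sections of the invertible $\coo_Z$-module
${\mathcal E}xt^1(\ideal{Z},\coo_H(\delta-1))$. The class $\xi$ of $E(p)$
generates this module, because $E$ is locally free. Likewise
(\ref{koszul}) gives a generator $\xi_F$ of
${\mathcal E}xt^1(\ideal{Z},\coo_H(1-\delta))$.

Near $Z$, the isomorphism $F(1-\delta)\to\bar\cag$ induced by
$\theta+t\tau$ commutes with the maps to $\ideal{Z}$. It sends $s$ to the
class of $t\tau s$, which by (\ref{basis}) is $-\tau^2\sigma$. So the
class of (\ref{gext}) is $-\tau^2\xi_F$. Every unit of $\coo_Z$ is a
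square, and by Lemma~\ref{post} every section of $\coo_Z(\delta-1)$ is the
restriction of a form. We can therefore choose $\tau$ with
$-\tau^2\xi_F=\xi$, and then $\bar\cag(-p)\cong\ideal{C,2H}$.

The inclusion of $\ideal{C,2H}$ in $\coo_{2H}$ now corresponds to a
section of $\bar\cag^\vee(p-1)\cong\bar\cag(y)$. This lifts to $\cag(y)$,
since $H^1(\bar\cag(y))=0$ by (\ref{gext}). The cokernel of the resulting
map $\cag(-p)\to\coo_\caq$ is the required flat family.
\end{proof}

\section{The reduced quadric associated to a family} \label{five}

Now let $\ccc\subset\caq$ be any family exhibiting $C$ as a limit of type
$(a,b)$. We allow ourselves to replace $t$ by a root of $t$. After
completing the square, we may assume that $\caq$ has equation
$x^2=t^{2m}q$, where $m\geq1$ and $q$ is a quadratic form over $A$ with
$\bar q\neq0$. Let $\caq'$ be the quadric $X^2=q$. It has the same generic
fibre as $\caq$, via $x=t^mX$. Its closed fibre is reduced, so $\caq'$ is
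normal.

The sheaf $\cae=\pi_*\ideal{\ccc,\caq}$ is flat over $A$, and its closed
fibre is the bundle $E$ of (\ref{ext}). Hence $\cae$ is locally free. Put
$\psi=t^{-m}\varphi$ and
$$\caf=\bigl(\cae+\psi\cae(-1)\bigr)^{\vee\vee}.$$
This sheaf is stable under $\psi$. So $\caf=\pi_*\cam$, where $\cam$ is a
reflexive sheaf of rank one on $\caq'$ with generic fibre $\coo(-a,-b)$.
Being reflexive on a regular scheme of dimension three, $\caf$ is locally
free outside a finite set $D\subset H$, and $\bar\caf$ is torsion free.
Let $F=\bar\caf(p)^{\vee\vee}$. The quotient $F/\bar\caf(p)$ has support
$D$.

Let $M:\cae\to\caf$ be the inclusion. At the generic point of $H$ the map
$\bar\varphi$ is nilpotent and nonzero. So $\cae$ has there a basis
$\eta,\varphi\eta$, and $\caf$ has the basis $\eta,t^{-m}\varphi\eta$. It
follows that $t^{-m}\det M$ is an isomorphism $\det\cae\to\det\caf$, and
that $\bar M$ has generic rank one and kills $\sigma$. Since
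${\mathcal H}om(\ideal{Z},F)=F$, there is a section $s\in H^0(F)$ with
\begin{equation}\label{factor}
\bar M(\eta)=\pr(\eta)\,s .
\end{equation}
With the determinants identified as above, we have
$M\eta\wedge\psi M\eta=\eta\wedge\varphi\eta$. Reducing modulo $t$ and
using (\ref{ext}) and (\ref{factor}), we find that, up to a nonzero
constant,
\begin{equation}\label{norm}
w=s\wedge\bar\psi s .
\end{equation}

\begin{prop}\label{points}
Suppose $W$ is reduced. Then the zero scheme $Z(s)$ of $s$ is finite, it
is supported at singular points of $W$, and $Z=Z(s)\cup D$ as sets. If $Z$
is also reduced, then $Z(s)$ is reduced and disjoint from $D$, and every
stalk of $\caf$ is generated by at most three elements.
\end{prop}

\begin{proof}
By (\ref{norm}) we have $w\in\ideal{Z(s)}^2$, which gives the first two
assertions. Outside the finite set $Z\cup Z(s)\cup D$ the map $\bar M$ has
constant rank one, so locally $M$ has matrix
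$\operatorname{diag}(1,t^m)$. Hence outside this set
$$t^m\caf/t^m\cae\subset\cae/t^m\cae
\qquad\mbox{and}\qquad
\cae/t^m\caf\subset\caf/t^m\caf$$
are line subbundles. Their reductions are generated by $\sigma$ and $s$
respectively.

Let $o$ be a closed point of $H$ not in $Z$. Choose a basis $e_1,e_2$ of
$\cae$ near $o$ with $\bar e_1=\sigma$. On a punctured neighbourhood $V$
of $o$ in $H$, the first subbundle has a unique generator $e_1+he_2$, with
$h$ a function on $V\times\operatorname{Spec}A/t^m$. As $H$ is a smooth
surface, $h$ extends across $o$. Thus $\caf$ agrees away from $o$ with the
free module on $t^{-m}(e_1+he_2)$ and $e_2$. By reflexivity it equals this
module. So $o\notin D$ and $\bar M(o)\neq0$, whence $s(o)\neq0$.

Conversely, suppose $o\notin Z(s)\cup D$. The same argument, applied to
the second subbundle, shows that $\bar M(o)\neq0$. By (\ref{factor}),
$o\notin Z$. This proves the equality of sets.

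The sheaves $E$ and $\bar\caf$ are flat limits of the same sheaf, so they
have the same Chern classes. By (\ref{ext}), $c_2(E(p))=z$. Therefore
$$z=\length Z(s)+\length F/\bar\caf(p).$$
Each point of $Z$ contributes at least one to the right hand side. If $Z$
is reduced, each contributes exactly one. In particular, at a point of $D$
we have $\bar\caf\cong\coo\oplus\mathfrak m$, which has three generators.
\end{proof}

We next examine $\cam$ at the singular points of the closed fibre of
$\caq'$.

\begin{prop}\label{generators}
The set $D$ has at most two points, and is empty if $\bar q$ has rank
three. If $\bar q$ has rank two and $b-a\geq3$, or if $\bar q$ has rank
one and $b-a\geq5$, then some stalk of $\caf$ needs at least four
generators.
\end{prop}

\begin{proof}
The sheaf $\caf$ is free at a point exactly when $\cam$ is Cohen-Macaulay
at the points above it. At regular points of $\caq'$ the sheaf $\cam$ is
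invertible, so we may assume that $\bar q$ is degenerate.

Diagonalize $q$ over $A$. Having extracted a square root of $t$ at the
outset, we can write the equation of $\caq'$ as
$$vv'=t^i\lambda\mu .$$
Here $v,v'=X\pm u_0$, and $\lambda,\mu$ are linear forms in $u_1,u_2$ over
$A$, independent over $K$ and nonzero modulo $t$. If $\bar q$ has rank
two, then $i=0$ and $\bar\lambda,\bar\mu$ are proportional. If it has rank
one, then $i>0$. Let $o_\lambda$ and $o_\mu$ be the zeros of $\lambda$ and
$\mu$ on the line $v=v'=t=0$.

Put $e=b-a$. Let $L$ be the divisor $v=\lambda=0$ and, if $i>0$, let $N$
be the divisor $v=t=0$. The class group of $\caq'$ is generated by these
and the hyperplane class. So after twisting, and possibly exchanging
$\lambda$ with $\mu$, we have $\cam=\coo(-eL-cN)$ for an integer $c$,
where $c=0$ if $i=0$.

A singular point of the closed fibre other than $o_\lambda,o_\mu$ exists
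only if $i>0$. At such a point $\lambda\mu$ is a unit, and $\cam$ is
isomorphic to an ideal $(v,t^{c'})$ with $0\leq c'<i$, which is
Cohen-Macaulay. This proves the assertion about $D$.

Let $o$ be $o_\lambda$ or $o_\mu$, and let $B$ be the local ring at $o$ of
the line $v=v'=0$ over $A$. The ring $B[v,v']/(vv'-t^i\lambda\mu)$ is a
graded subring of $B[v,v^{-1}]$. Computing orders along the components of
$t\lambda\mu=0$, we see that $\cam$ corresponds to the module
$$
\bigoplus_{n\in\mathbb Z}B\,g_nv^n,\qquad
g_n=\lambda^{(e-n)_+}\,\mu^{(-n)_+}\,t^{(c-in)_+},
$$
where $n_+=\max(n,0)$. This module has a minimal generator at $o$ in
degree $n$ if and only if both
$$g_{n-1}/g_n\qquad\mbox{and}\qquad t^i\lambda\mu\,g_{n+1}/g_n$$
are nonunits of $B$. There are three cases.
\begin{enumerate}
\item If $i=0$, take $o=o_\lambda=o_\mu$ and $0\leq n\leq e$. The two
elements are divisible by $\lambda$ and by $\mu$ respectively.
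\item If $i>0$ and $c\leq i(e-3)$, take $o=o_\lambda$ and
$e-3\leq n\leq e$. They are divisible by $\lambda$ and by $t$.
\item If $i>0$, $c>i(e-3)$ and $e\geq5$, then $c>2i$. Take $o=o_\mu$ and
$0\leq n\leq3$. They are divisible by $t$ and by $\mu$.
\end{enumerate}
Under our hypotheses $\cam$ thus needs at least four generators at $o$,
and so does $\caf$ at $\pi(o)$.
\end{proof}

Combining the two propositions we obtain:

\begin{corollary}\label{singular}
Let $C$ be a limit of any type $(a,b)$, with $W$ reduced or empty. Then at
most two points of $Z$ lie outside the singular locus of $W$.
\end{corollary}

\section{Classification of the limits} \label{six}

\begin{thm}\label{main}
Let $b-a\geq5$, and let $\{Z,Y,P\}$ be a triple for which $Z$ and $W=P-Y$
are reduced. The following are equivalent:
\begin{enumerate}
\item some curve with this triple is a limit of type $(a,b)$;
\item $y\leq a$, and there is a curve $\Gamma$ of type $(a-y,b-y)$ on a
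smooth quadric missing the centre of projection, such that
$W=\pi_*\Gamma$ and $Z=Z(\Gamma)$.
\end{enumerate}
If these conditions hold and $H^1(\ideal{Z}(y))=0$, then every curve with
this triple is a limit of type $(a,b)$.
\end{thm}

\begin{proof}
Assume (1), and use the notation of section~\ref{five}. By
Proposition~\ref{points} the stalks of $\caf$ have at most three
generators. By Proposition~\ref{generators} the closed fibre $Q$ of
$\caq'$ is therefore smooth, and $D$ is empty. So $\cam$ is invertible,
and since $p+y=a+b$ we have
$$F=\pi_*\coo_Q(p-a,p-b)=\pi_*\coo_Q(b-y,a-y).$$
The nonzero section $s$ defines a curve $\Gamma\subset Q$, and in
particular $y\leq a$. We have $W=\pi_*\Gamma$ by (\ref{norm}), and
$Z=Z(\Gamma)$ by Proposition~\ref{points}. This proves (2). The converse
and the last assertion are Corollary~\ref{exist}.
\end{proof}

\begin{corollary}\label{range}
Let $b-a\geq5$. There is a limit of type $(a,b)$ with $Z$ and $W$ reduced
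and $\deg Y=y$ if and only if
$$\tfrac12(b-1)\leq y\leq a .$$
In particular, if $b\geq2a+2$, then every limit has $Z$ or $W$ nonreduced.
\end{corollary}

\begin{proof}
By Lemma~\ref{post}, the scheme $Z(\Gamma)$ lies on a curve of degree $y$
if and only if $y\geq b-y-1$. It remains to find, for $y\leq a$, a curve
$\Gamma$ with $\pi_*\Gamma$ and $Z(\Gamma)$ reduced. Take a general union
of lines of type $(a-y,b-y)$. These project to distinct tangent lines of
the conic $q=0$, so $\pi_*\Gamma$ has only nodes. As
$w\in\ideal{Z(\Gamma)}^2$, the scheme $Z(\Gamma)$ is reduced.
\end{proof}

\begin{example}
Take $(a,b)=(5,10)$, so that the degree is $15$ and the genus is $36$. For
a limit with $Z$ and $W$ reduced we must have $y=5$. Then $W$ consists of
five tangent lines to a smooth conic, $Z$ is the set of its ten nodes, and
$Y$ is any quintic through $Z$. Every curve with such a triple is a limit,
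and hence can be smoothed in $\pso$.
\end{example}

\section{Equations of the families} \label{seven}

\begin{thm}\label{normal}
Let $\ccc\subset\caq$ exhibit $C$ as a limit of type $(a,b)$, with
$b-a\geq5$ and with $Z$ and $W$ reduced. After extracting a root of $t$
and changing coordinates over $A$, it is one of the families of
Proposition~\ref{family}.
\end{thm}

\begin{proof}
We know that $\bar q$ is nondegenerate, so after a change of coordinates
$q$ is independent of $t$ and $\caf(p)=F_A$. We now write $\bar s$ for the
section in (\ref{factor}). Its zero scheme $Z$ is nonempty, by
Lemma~\ref{post}. Away from $Z$, the sheaf $\mathcal N=\cae(p)/t^mF_A$ is
a line subbundle of $F_A/t^mF_A$.

Let $V$ be either $H$ or an affine open subset containing exactly one
point of $Z$. Let $r=r(V)\leq m$ be the largest integer for which
$\mathcal N$ is generated modulo $t^r$ over $V\setminus Z$ by a lift $s$
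of $\bar s$ that is regular on $V$. We claim that $m=2r$.

First, $r<m$. Otherwise $\cae(p)$ would coincide over $V$ with
$\coo\cdot s+t^mF_A$. This is the cokernel of
$(t^m,-s):\coo\to\coo\oplus F_A$, which is reflexive but not free at
points of $Z$.

Thus $\mathcal N$ has local generators $s+t^r\tau\nu$, where
$s\wedge\nu=1$. Modulo $t^{\min(r,m-r)}$ the coefficient $\tau$ does not
depend on $\nu$. So it is a section of $\coo(\delta-1)$ on
$V\setminus Z$, and it extends to $V$. If $\bar\tau$ vanished on
$Z\cap V$, then by (\ref{koszul}) we could write
$\bar\tau=\bar s\wedge s'$, and $s+t^rs'$ would contradict the maximality
of $r$. Hence $\bar\tau(o)\neq0$ for some $o\in Z\cap V$.

Near $o$, form the sheaf $\cag$ of section~\ref{four}, and identify it
with $F_A$ by means of $\theta+t^r\tau$. Suppose $m>2r$. Then
$\cae(p)\subset\cag$ by (\ref{basis}). The reduction $j$ of this inclusion
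has rank at most one, and $\bar\theta\circ j=\bar M$. So $j$ has the same
kernel as $\bar M$, and $j(\eta)=\pr(\eta)s'$ with $s'$ regular at $o$.
This gives $\bar s\wedge s'=1$, which is impossible because $\bar s(o)=0$.

Suppose instead $m<2r$. Then $\cag\subset\cae(p)$, and the reduction $j$
of this inclusion satisfies $\bar M\circ j=\bar\theta$. In the same way
$j(\eta)=(\bar s\wedge\eta)s''$ with $s''$ regular at $o$. This gives
$\pr(s'')=1$, which is again impossible. The claim is proved.

Now take $V=H$. Then $\bar\tau$ has no zero on $Z$, for otherwise $r$
could be increased in a neighbourhood of that point, contrary to the
claim. So $\cag$ is defined on all of $H_A$, and $\cae(p)=\cag$.

By (\ref{dual}), the inclusion of $\ideal{\ccc,\caq}$ in $\coo_\caq$ is
given by $\ell(\eta)=t^{-2r}\rho\wedge\eta$ for a section $\rho$ of
$\cag(y)$. Modulo $t^r$, this section is a multiple of $s$ away from $Z$,
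and hence everywhere. So $\rho=fs+t^rs_1$, where $f$ is a form of degree
$y$ and $\bar f=\bar\ell(\sigma)$ is an equation of $Y$. Finally, the
condition $\rho\wedge(s+t^r\tau\nu)\equiv0\pmod{t^{2r}}$ says that
$s\wedge s_1\equiv\tau f\pmod{t^r}$.
\end{proof}

\end{document}
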